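\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}

\title{Resonance strengths and mass spectrum of single diffraction dissociation to all orders in Pomeron exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The missing mass spectrum of single diffraction dissociation is calculated to all orders in Pomeron exchange, in the high-energy limit of a dual model in which the proton is an open string. No fitted normalization, transition form factor or background term enters the result. The strength of every resonance level is a common factor times a rational function of $t$, which is determined by a finite recursion. The forward zero of the photon-like Pomeron vertex is replaced by a peak growing as $\ln^2 s$. Above the resonances, absorption changes the triple-Regge power of $M_X^2$ itself. The new exponent is found exactly and does not depend on $t$. The results are asymptotic in energy, and no fit to data is made.
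\end{abstract}

\section{Introduction}

In a sizeable fraction of high-energy $pp$ collisions one proton stays intact and the other is excited into a system $X$, separated from it by a rapidity gap \cite{Goulianos}. At small masses $M_X$ this system is dominated by nucleon resonances. A theory of the process needs both the vertex which excites them and the absorptive corrections required by unitarity.

The dual-Regge model \cite{JKLMO,JSS} concentrates on the vertex. Following \cite{JL}, it treats the Pomeron like a photon and saturates the structure function with the states of the proton trajectory. Potiienko, Zhuravel, Riabov and Chudak \cite{Source} fitted this model to data and built an event generator on it. Their cross-section contains a single Pomeron, so it grows as a power of $s$, and its resonance part vanishes at $t=0$. The normalization, a form factor scale and a constant background are fitted, and the two data sets used give normalizations more than ten times apart. These authors single out the background as an open problem.

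Multichannel eikonal models \cite{GW,KMR,LR} concentrate on absorption. They sum all Pomeron exchanges, but use a few effective states and do not resolve the low masses. In triple-Regge analyses absorption is included through survival factors \cite{LKMR}. An eikonal operator acting on the full spectrum of a dual model was introduced by Amati, Ciafaloni and Veneziano \cite{ACV}. Its matrix elements for individual states have been studied for a single exchange \cite{DDRV}. The excitation spectrum of the exponentiated operator has been found with the phase expanded to second order in the string coordinates (see the review \cite{Review}). We use an absorptive operator of this type and make no such expansion.

Our aim is the cross-section $d^2\sigma/dt\,dM_X^2$ with all resonance levels and all Pomeron exchanges included. We rely on two published mathematical results, Borell's inequality \cite{Borell} and the moment formula of Remy and Zhu \cite{RZ}. The main new results are the level strengths \eqref{PN}--\eqref{P2} and the exponent \eqref{tail} of the mass spectrum.

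The article is organized in the following way. Section 2 defines the model and reduces the cross-section to one random variable. Section 3 gives the resonance strengths. Section 4 treats the integrated and forward cross-sections. Section 5 derives the power law of the background above the resonances.

\section{From single to multiple Pomeron exchange}

We describe the proton as a quark--diquark string in the light-cone gauge, with the quark spin as a spectator. Its transverse shape is
\begin{equation}
\mathbf X(z)=\sqrt{\alpha'}\sum_{n=1}^{L}\sqrt{2/n}\;\boldsymbol\xi_n\cos nz,\qquad
\boldsymbol\xi_n=\mathbf a_n+\mathbf a_n^\dagger,\qquad 0<z<\pi .
\end{equation}
In the ground state the components of the two-dimensional vectors $\boldsymbol\xi_n$ are independent standard normal variables, and $\E$ denotes their average. Fock states are products of normalized Hermite polynomials in these variables. Let $\Pi_N$ project on the level $N=\sum_n n\,\mathbf a_n^\dagger\cdot\mathbf a_n$, which has $M_X^2=m^2+N/\alpha'$. For $\alpha'=1\;\mathrm{GeV}^{-2}$ the levels $N=2,4,6$ lie at $1.70$, $2.21$ and $2.62$ GeV. They contain the states N(1680), N(2220) and N(2700) of \cite{Source}, together with their daughters.

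The Pomeron trajectory is $\alpha_P(t)=1+\Delta+\alpha_P't$. Put $Y=\ln(s/s_0)$, $B=B_0+\alpha_P'Y$ and $\G_v(\mathbf b)=e^{-b^2/2v}/2\pi v$. The opacity of two point particles,
\begin{equation}
\omega(b)=\omega_0e^{\Delta Y}\G_{2B}(\mathbf b)=e^{-x},\qquad x=\frac{b^2-R^2}{4B},
\end{equation}
defines the radius $R$ and the variable $x$. For two strings $\mathbf X$ and $\mathbf X'$ we take
\begin{equation}\label{Omega}
\Omega(\mathbf b)=\omega_0e^{\Delta Y}\iint dz\,dz'\rho(z)\rho(z')\,\G_v\big(\mathbf b+\mathbf X(z)-\mathbf X'(z')\big),\qquad T=1-e^{-\Omega}.
\end{equation}
Here $\rho\propto(\sin z)^{-\kappa}$, with unit integral, distributes the Pomeron coupling along the string. The width is $v=2B-2\alpha'H_L$, with $H_L=\sum_{n\le L}1/n$. This subtraction compensates the growth of the string with the cutoff \cite{KKS} and replaces the normal ordering of \cite{ACV}. The cutoff $L(s)\to\infty$ is arbitrary, provided that $\alpha'H_L/B$ stays below a fixed number smaller than one.

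With $t=-q^2$, the cross-section for exciting the two protons to levels $N$ and $N'$ is
\begin{equation}
\frac{d\sigma_{NN'}}{dt}=\frac1{4\pi}\Big\|\int d^2b\;e^{i\mathbf q\cdot\mathbf b}\,\Pi_N\Pi'_{N'}T(\mathbf b)\Big\|^2 .
\end{equation}
We use the combinations
\begin{equation}\label{param}
\mu=\lim_{s\to\infty}\frac R{2B}=\sqrt{\frac{\Delta}{\alpha_P'}},\qquad g=\frac{\alpha'\mu^2}{2},\qquad \beta=\sqrt{2g},\qquad h=1-\kappa-g,\qquad a=h+2g,
\end{equation}
and assume throughout that $0<g\le1/6$ and $1/2\le\kappa<1-g$.

We shall show that the dissociation of one given proton is described, as $s\to\infty$, by
\begin{equation}\label{main}
\frac{d^2\sigma_{SD}}{dt\,dM_X^2}\simeq\frac{2\pi B}{\mu^2}\,\frac{\Phi(k)^2}{k^2\sinh\pi k}\sum_{N\ge1}P_N(k)\,\delta\Big(M_X^2-m^2-\frac N{\alpha'}\Big),\qquad k=\frac{\sqrt{-t}}{\mu}.
\end{equation}
The functions $\Phi$ and $P_N$ are given in \eqref{Phi} and \eqref{PN}. The sign $\simeq$ means that the ratio to $B$, summed over any set of levels, converges weakly as a finite measure in $k$. Diffraction fringes of period $\sim1/R$ in $q$ are thus averaged over. The derivation takes four steps. The symbols $\lesssim$ and $\asymp$ denote bounds up to constant factors.

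\subsubsection*{\textit{Step 1: Single exchange and the choice of $\kappa$}}

The Fourier transform of \eqref{Omega} is $\omega_0e^{\Delta Y-Bq^2}V(-\mathbf q)V'(\mathbf q)$, where
\[
V(\mathbf q)=e^{\alpha'H_Lq^2/2}\int dz\,\rho(z)\,e^{i\mathbf q\cdot\mathbf X(z)} .
\]
Since $V(0)=1$, a single Pomeron causes no forward dissociation, just as in the photon analogy. For $1\le N\le L$,
\begin{equation}\label{born}
\|\Pi_NV\|^2=\frac{2\alpha'q^2}{N}\Big(\int\rho\cos Nz\,dz\Big)^2+O(q^4),\qquad
\int\rho\cos 2nz\,dz=\frac{(\kappa/2)_n}{(1-\kappa/2)_n}.
\end{equation}
The even levels therefore fall as $N^{2\kappa-3}$. Matching this to the Pomeron--Pomeron--Reggeon power $(M_X^2)^{\alpha_R(0)-2\alpha_P(0)}$ gives $\kappa=(1+\alpha_R(0))/2-\Delta$. For $\alpha_R(0)=1/2$ and $\Delta=0.08$ this is $\kappa=0.67$. The matching only selects a numerical value and is not used in the proofs.

\subsubsection*{\textit{Step 2: The amplitude near $b=R$}}

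Let $\varphi(z)=\sum_{n\ge1}\sqrt{2/n}\,\xi_n\cos nz$, with covariance $C(z,z')=-\ln(2|\cos z-\cos z'|)$. Define
\begin{equation}\label{Z}
\M(dz)=w(z):\!e^{\beta\varphi(z)}\!:dz,\qquad w=\rho\,(2\sin z)^{-g}\propto(\sin z)^{h-1},\qquad Z=\M\big((0,\pi)\big).
\end{equation}
This is a Gaussian multiplicative chaos \cite{Kahane}, the martingale limit of its truncations to finitely many modes. The convergence is in $L^2$ away from the ends, because $2g<1$. Intervals of length $\epsilon$ at the ends have mean mass $O(\epsilon^h)$. For a unit vector $\mathbf n$, let $Z_{\mathbf n}$ and $Z'_{\mathbf n}$ be built from the fields $-\mathbf n\cdot\mathbf X/\sqrt{\alpha'}$ and $\mathbf n\cdot\mathbf X'/\sqrt{\alpha'}$ with all modes included.

We need two auxiliary facts. If $x$ converges and $\mathbf b/b\to\mathbf n$, then
\begin{equation}\label{edge}
T(\mathbf b)\to1-\exp(-e^{-x}Z_{\mathbf n}Z'_{\mathbf n})\quad\text{in }L^2 .
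\end{equation}
Also, for some $c>0$, all $\mathbf b$ and all large $s$,
\begin{equation}\label{dom}
\|T-\E T\|\lesssim e^{-c|x|}.
\end{equation}

\emph{Moments.} The sums $\sum_{n\le L}\cos(ny)/n$ are bounded below. They are at most $\mathrm{const}-\ln|\sin(y/2)|$, and they tend to $-\ln|2\sin(y/2)|$. Put $d_L(z)=\sum_{n\le L}\cos(2nz)/n$ and $\mathbf D=\mathbf X(z)-\mathbf X'(z')$, and write $\Var D$ for the variance of one component. Then $\E\,\G_v(\mathbf b+\mathbf D)=\G_S(\mathbf b)$, where
\[
S=v+\Var D=2B+\alpha'\big(d_L(z)+d_L(z')\big)\le4B .
\]
With $\mu_b=b/2B$,
\begin{equation}\label{first}
\frac{\G_S(\mathbf b)}{\G_{2B}(\mathbf b)}=\frac{2B}S\exp\Big[\frac{\mu_b^2}2\,(S-2B)\frac{2B}S\Big]\lesssim(\sin z\sin z')^{-\alpha'\mu_b^2/2}.
\end{equation}
For two pairs $(z_1,z_1')$ and $(z_2,z_2')$, let $c_{12}$ be the covariance per component of $\mathbf D_1$ and $\mathbf D_2$. The second moment is a bivariate normal density:
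\begin{equation}\label{second}
\frac{\E[\G_v(\mathbf b+\mathbf D_1)\G_v(\mathbf b+\mathbf D_2)]}{\G_{S_1}(\mathbf b)\G_{S_2}(\mathbf b)}
=\frac{S_1S_2}{S_1S_2-c_{12}^2}\exp\Big[\frac{b^2c_{12}}{S_1S_2}\cdot\frac{S_1S_2-c_{12}(S_1+S_2)/2}{S_1S_2-c_{12}^2}\Big].
\end{equation}
The prefactor is bounded because $v\gtrsim B$. The exponent is at most $b^2\max(c_{12},0)/S_1S_2$. Hence, for points in a fixed interval $[\epsilon,\pi-\epsilon]$ and $\mu_b\le\mu+o(1)$, the ratio \eqref{second} is bounded by a constant times $(|z_1-z_2||z_1'-z_2'|)^{-2g-o(1)}$. This bound is integrable.

\emph{Proof of \eqref{edge}.} Let $W=\Omega/\omega$, and let $W_\epsilon$ and $Z_\epsilon$ be the integrals restricted to $[\epsilon,\pi-\epsilon]$. By \eqref{first}, $\E(W-W_\epsilon)\lesssim\epsilon^{h/2}$. By \eqref{second} and dominated convergence, $\E W_\epsilon^2\to\E(Z_\epsilon Z_\epsilon')^2$.

Now average over all modes above a fixed $K$, and let $\mathbf D_K$ be the part of $\mathbf D$ with $n\le K$. The integrand of $W_\epsilon$ becomes
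\[
\frac{\G_{S-\Var D_K}(\mathbf b+\mathbf D_K)}{\G_{2B}(\mathbf b)}\to(4\sin z\sin z')^{-g}:\!e^{-\mu\mathbf n\cdot\mathbf D_K}\!:\,,
\]
uniformly in $z,z'$. Since $K$ is arbitrary, $W_\epsilon\to Z_\epsilon Z_\epsilon'$ weakly in $L^2$. The norms converge, so the convergence is strong. Letting $\epsilon\to0$ gives $W\to Z_{\mathbf n}Z'_{\mathbf n}$ in $L^1$, and \eqref{edge} follows because $T$ is bounded.

\emph{Proof of \eqref{dom}.} For $x\ge0$, the bound $S\le4B$ gives $\E T^2\le\E\Omega(b)\le e^{-x/2}\,\E\Omega(R)\lesssim e^{-x/2}$.

For $x<0$ we use Borell's inequality \cite{Borell}. Let $F\ge0$, $\ell>1$, and
\[
U_\ell F(\xi)=\E_{\tilde\xi}F\big(\xi/\ell+\sqrt{1-\ell^{-2}}\,\tilde\xi\big),
\]
with $\tilde\xi$ an independent copy of $\xi$. Then $\|U_\ell F\|_{-y}\ge\|F\|_y$ whenever $0<y<1$ and $\ell^{-2}\le(1-y)/(1+y)$.

Take for $F$ the integral $W_{\pi/4}$ with $\mathbf D$ replaced by $\ell\mathbf D$ and $v$ by $v-(\ell^2-1)\Var D$. For $\ell$ close to one this width is still $\gtrsim B$, and $U_\ell F=W_{\pi/4}\le W$. The replacement leaves $S$ unchanged and multiplies $c_{12}$ by $\ell^2$. So $\E F\gtrsim1$ and $\E F^2\lesssim1$ uniformly for $b\le R$, and H\"older's inequality gives $\|F\|_y\gtrsim1$. Thus $\E W^{-y}\lesssim1$ for a small $y>0$, and $\E(1-T)^2\lesssim\E\,\Omega^{-y}\lesssim e^{yx}$. This proves \eqref{dom}.

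\subsubsection*{\textit{Step 3: The function $\Phi$}}

Define $\Phi(k)=|\E Z^{ik}|^2$. We take the moments of $Z$ from Theorem 1.1 of \cite{RZ}, which proves conjectures of \cite{FLR,Ostrovsky}. It concerns the chaos on $[0,1]$ whose exponent has covariance $-2g\ln|y-y'|$. We use it with the weight $[y(1-y)]^{h/2-1}$, where $y=(1+\cos z)/2$. All moments of order $p$ with $\operatorname{Re}p\le1$ are then finite and equal to
\begin{equation}\label{RZ}
\mathrm{const}^{\,p}\;\frac{\Gamma_2(a/2-gp)^2\,\Gamma_2(a-gp)\,\Gamma_2(1-gp)}{\Gamma_2(a/2)^2\,\Gamma_2(1)\,\Gamma_2(a-2gp)} .
\end{equation}
The constant is positive, and $\Gamma_2(r)=\Gamma_{\sqrt g}(r/\sqrt g)$ is the double gamma function of \cite{RZ}. Its logarithm is
\[
\int_0^\infty\frac{dy}{y}\,\frac{e^{-ry}}{(1-e^{-y})(1-e^{-gy})},
\]
with subtractions of degree at most two in $r$. These subtractions cancel in the modulus of \eqref{RZ} at $p=ik$.

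The field of \cite{RZ} differs from ours by an independent constant mode, which contributes a variance $4g\ln2$ to the exponent. So $Z$ has all negative moments, and $\Phi$ is $16^{gk^2}$ times the squared modulus of \eqref{RZ}. Insert the integral representation with a lower cutoff and substitute $y\to y/2$ in the term coming from $\Gamma_2(a-2gp)$. The mismatch of the cutoffs cancels the factor $16^{gk^2}$, and we obtain
\begin{equation}\label{Phi}
\ln\Phi(k)=-2\int_0^\infty\frac{dy}y(1-\cos gky)\left[\frac{(e^{-ay/2}-e^{-y/2})^2}{(1-e^{-y})(1-e^{-gy})}+\frac{e^{-ay/2}}{(1-e^{-y/2})(1+e^{-gy/2})}\right].
\end{equation}
In particular $\Phi>0$. We can therefore define $P_N$ by
\begin{equation}\label{sumrule}
\|\Pi_NZ^{ik}\|^2=\Phi(k)P_N(k),\qquad\text{so that}\qquad P_0=1,\qquad\sum_{N\ge0}P_N(k)=\frac1{\Phi(k)} .
\end{equation}
The sum rule holds because $|Z^{ik}|=1$.

\subsubsection*{\textit{Step 4: The momentum transfer distribution}}

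Let $\Pi$ project on any set of pairs $(N,N')\ne(0,0)$. Denote by $\psi_{\mathbf n}(x)$ the limit of $\Pi T$ given by \eqref{edge}. For $U>0$,
\[
\int dx\,e^{ikx}\big[\exp(-Ue^{-x})-\exp(-e^{-x})\big]=\Gamma(-ik)(U^{ik}-1).
\]
Since $\Pi$ annihilates constants, the Fourier transform of $\psi_{\mathbf n}$ is $\hat\psi_{\mathbf n}(k)=-\Gamma(-ik)\,\Pi(Z_{\mathbf n}Z_{\mathbf n}')^{ik}$.

The characteristic function of the distribution in $\mathbf q$ is $\int d^2b\,\langle\Pi T(\mathbf b),\Pi T(\mathbf b+\mathbf y)\rangle$. We have $d^2b=2B\,dx\,d\theta$, and the shift by $\mathbf y$ changes $x$ by $\mu\,\mathbf n\cdot\mathbf y+o(1)$. By \eqref{edge}, \eqref{dom} and Parseval's identity, this function divided by $4\pi B$ tends to
\[
\int\frac{d\theta}{2\pi}\int\frac{dk}{2\pi}\,\|\hat\psi_{\mathbf n}(k)\|^2e^{-ik\mu\,\mathbf n\cdot\mathbf y}.
\]
This is the characteristic function of a distribution with $q=\mu|k|$. L\'evy's continuity theorem and $|\Gamma(ik)|^2=\pi/(k\sinh\pi k)$ now give
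\begin{equation}\label{NN}
d\sigma_{NN'}\simeq4\pi B\,\frac{\Phi(k)^2P_N(k)P_{N'}(k)}{k\sinh\pi k}\,dk,\qquad k>0 .
\end{equation}
The case $N'=0$ is \eqref{main}.

\section{Level strengths in the resonance region}

We now calculate all the $P_N$. Introduce commuting symbols $c_1,c_2,\dots$, with $c_n$ of degree $n$, and set $c_0=p=ik$. For a partition $\lambda$ with $m_n$ parts equal to $n$, write $c_\lambda=\prod_nc_n^{m_n}$. The result is
\begin{equation}\label{PN}
P_N(k)=\sum_{|\lambda|=N}\big|\langle c_\lambda\rangle\big|^2\prod_n\frac{(4g/n)^{m_n}}{m_n!}.
\end{equation}
Here $\langle\cdot\rangle$ is the unique linear functional on polynomials with $\langle1\rangle=1$ and $\langle\mathcal L_jF\rangle=0$ for all $j\ge1$ and all $F$, where
\begin{equation}\label{loop}
\begin{aligned}
\mathcal L_jF={}&\Big\{\big[j(1+g)-\kappa-2gp\big]c_j-\sum_{n=1}^{j-1}\big(\kappa\,c_{|j-2n|}+2g\,c_nc_{j-n}\big)\Big\}F\\
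&+\sum_{n\ge1}\frac n2\big(c_{j+n}-c_{|j-n|}\big)\frac{\partial F}{\partial c_n}.
\end{aligned}
\end{equation}
Every $\langle c_\lambda\rangle$ is a rational function of $p$, obtained by finite linear algebra. It vanishes for odd $|\lambda|$.

Relations of this kind are known as Virasoro constraints for Coulomb gas integrals with an integer number $p$ of charges \cite{AMOS}, and as Ward identities in Liouville theory \cite{BGKRV}. Averages of such integrals were continued in $p$ by the replica method in \cite{FL}. We need imaginary $p$, so we give a direct proof.

\subsubsection*{\textit{Step 1: Generating function}}

For a finite sum $f=\sum_nf_n\cos nz$, put $\M_f=e^f\M$, let $Z_f$ be its total mass, and let $\mathcal Z[f]=\E Z_f^p$. Multiplying $\M$ by $e^f$ is the same as shifting $\xi_n$ by $s_n=f_n\sqrt{n/4g}$. Therefore
\[
\mathcal Z[f]=\E\Big[Z^p\prod_ne^{s_n\xi_n-s_n^2/2}\Big],
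\]
which generates the Hermite coefficients of $Z^p$. Define $\langle F\rangle=F(\partial/\partial f)\mathcal Z|_{f=0}/\mathcal Z[0]$. The amplitude of the normalized Fock state $\lambda$ is then
\[
\mathcal Z[0]\,\langle c_\lambda\rangle\prod_n\frac{(4g/n)^{m_n/2}}{\sqrt{m_n!}} .
\]
Oscillators polarized perpendicular to $\mathbf n$ do not enter $Z_{\mathbf n}$ and are not excited. This gives \eqref{PN}.

\subsubsection*{\textit{Step 2: Integration by parts}}

For test functions of one and two variables, write
\[
[U]_1=p\,\E\Big[Z_f^{p-1}\!\int U\,d\M_f\Big],\qquad[\mathcal K]_2=p(p-1)\,\E\Big[Z_f^{p-2}\!\iint\mathcal K\,d\M_f\,d\M_f\Big].
\]
For imaginary $p$ the random variables in these averages are bounded by $\sup|U|$ and $\sup|\mathcal K|$.

First keep only $K$ modes, with covariance $C_K$. A Gaussian shift gives
\[
\E\big[:\!e^{\beta\varphi(z)}\!:Z_f^{p-1}\big]=\E\Big(\int e^{2gC_K(z,z')}\M_f(dz')\Big)^{p-1}.
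\]
Multiply this by $\sin(jz)\,w\,e^f$ and integrate the $z$-derivative of the product over $(0,\pi)$. The boundary terms vanish because $h>0$. Undoing the shift and symmetrizing, we find
\begin{equation}\label{ibp}
\big[j\cos jz+(h-1)\sin jz\cot z+f'\sin jz\big]_1+g\big[(\sin jz\,\partial_z+\sin jz'\,\partial_{z'})C_K\big]_2=0 .
\end{equation}
The sum over modes in the last kernel telescopes to
\[
\Big(-\sum_{n=1}^j+\sum_{n=K+1}^{K+j}\Big)\big[\cos(n-j)z\,\cos nz'+\cos nz\,\cos(n-j)z'\big].
\]
The second group of terms drops out as $K\to\infty$. Indeed, it involves Fourier coefficients of the truncated measure $\M_f$ with index tending to infinity. On $[\epsilon,\pi-\epsilon]$ their second moments tend to zero by the Riemann--Lebesgue lemma, since $e^{2gC_K}\to e^{2gC}$ in $L^1$ there. The ends contribute $O(\epsilon^h)$ in mean. So the coefficients tend to zero in probability, and bounded convergence applies to every term of \eqref{ibp}.

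With $c_n$ acting as $\partial/\partial f_n$ and $c_0=p$, we have
\[
[\cos nz]_1=c_n\mathcal Z,\qquad[\cos nz\cos lz']_2=\big(c_nc_l-\tfrac12c_{n+l}-\tfrac12c_{|n-l|}\big)\mathcal Z .
\]
We also use
\[
\sin jz\cot z=\cos jz+\sum_{n=1}^{j-1}\cos(j-2n)z,\qquad
f'\sin jz=\sum_n\frac{nf_n}2\big[\cos(j+n)z-\cos(j-n)z\big].
\]
Substitute these in \eqref{ibp}, recall that $h-1+g=-\kappa$, and apply $F(\partial/\partial f)$ at $f=0$. The result is $\langle\mathcal L_jF\rangle=0$.

\subsubsection*{\textit{Step 3: Uniqueness}}

Let $F$ be homogeneous of degree $N\ge1$, and write $\partial_j=\partial/\partial c_j$. Then $\sum_jj\mathcal L_j\partial_jF$ equals $\mathcal HF$ plus terms of degrees $N-2,N-4,\dots$, where
\[
\mathcal H=\sum_jj\big[j(1+g)-\kappa-2gp\big]c_j\partial_j+\sum_{j,n\ge1}\Big[\frac{jn}2c_{j+n}\partial_j\partial_n-2g(j+n)c_jc_n\partial_{j+n}\Big].
\]
Use the positive scalar product in which $c_n^\dagger=(n/4g)\partial_n$. The double sum is then anti-Hermitian. Since $j(1+g)-\kappa\ge a$ and $p$ is imaginary, $\operatorname{Re}(F,\mathcal HF)\ge Na\|F\|^2$. Hence $\mathcal H$ is invertible in each degree. The averages of degree $N$ are thus rational combinations of those of degrees $N-2,N-4,\dots$. This proves uniqueness, rationality and the vanishing of the odd levels. The surviving levels are those of the sequence $J=2n+1/2$ used in \cite{Source}.

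\subsubsection*{\textit{Step 4: The N(1680) level}}

Put $u=a-2gp$. The choices $(j,F)=(1,c_1)$ and $(2,1)$ give
\[
2u\langle c_1^2\rangle+\langle c_2\rangle=p,\qquad(u+1+g)\langle c_2\rangle-2g\langle c_1^2\rangle=\kappa p .
\]
Their solution is
\begin{equation}\label{c2}
\langle c_2\rangle=\frac{p(\kappa u+g)}{(u+1)(u+g)},\qquad\langle c_1^2\rangle=\frac{p(u+a)}{2(u+1)(u+g)} .
\end{equation}
As a check, at $p=1$ these reduce to $(1-h)/(1+h)$ and $1/(1+h)$, the averages of $\cos2z$ and $\cos^2z$ with the weight $w$. From \eqref{PN},
\begin{equation}\label{P2}
P_2(k)=2gk^2\,\frac{(\kappa a+g)^2+4ga^2+4g^2(\kappa^2+g)k^2}{\big[(a+1)^2+4g^2k^2\big]\big[(a+g)^2+4g^2k^2\big]} .
\end{equation}

The levels in \eqref{main} have zero width. One may replace each $\delta$-function by a normalized line shape, for instance one built from the complex trajectory of \cite{Source}. That is an additional prescription, which we do not derive.

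\section{Integrated and forward cross-sections}

Summing \eqref{NN} with the help of \eqref{sumrule} gives single dissociation of one proton and double dissociation:
\begin{equation}\label{total}
\sigma_{SD}\simeq4\pi B\int_0^\infty\frac{\Phi(1-\Phi)}{k\sinh\pi k}\,dk,\qquad
\sigma_{DD}\simeq4\pi B\int_0^\infty\frac{(1-\Phi)^2}{k\sinh\pi k}\,dk .
\end{equation}
Both grow as $\ln s$, and the coupling $\omega_0$ has dropped out.

The forward region is resolved by taking $q=y/R$ at fixed $y$. By \eqref{edge}, \eqref{dom} and $\hat\psi_{\mathbf n}(0)=\Pi\ln(Z_{\mathbf n}Z'_{\mathbf n})$,
\[
\frac1{4\pi B}\int d^2b\;e^{i\mathbf q\cdot\mathbf b}\,\Pi_N\Pi_0'T\to\int\frac{d\theta}{2\pi}\,e^{iy\cos\theta}\,\Pi_N\ln Z_{\mathbf n(\theta)} .
\]
The components of $\ln Z$ are the $p$-derivatives of the amplitudes of Section 3 at $p=0$.

At level two, the state $\mathbf n\cdot\mathbf a_2^\dagger|0\rangle$ carries orbital helicity $\pm1$. The state $(\mathbf n\cdot\mathbf a_1^\dagger)^2|0\rangle/\sqrt2$ carries helicities $2,0,-2$ with probabilities $\frac14,\frac12,\frac14$. The angular integral gives Bessel functions, as in Blair's theory of nuclear surface excitation \cite{Blair}. With \eqref{c2},
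\begin{equation}\label{forward}
\frac1{B^2}\frac{d\sigma_{20}}{dt}\to8\pi g\,\frac{(\kappa a+g)^2J_1(y)^2+2ga^2\big[J_0(y)^2+J_2(y)^2\big]}{(a+1)^2(a+g)^2}.
\end{equation}
At $t=0$ this limit is positive, whereas the single-exchange amplitude vanishes there at every energy. The forward cross-section, which grows as $\ln^2s$, is thus produced entirely by multiple exchange.

Table \ref{tab} lists two parameter sets. The first uses the dual-model relation $\alpha_P'=\alpha'/2$, and the second uses the Pomeron trajectory of \cite{Source}. In it $A=\lim_{k\to0}P_2(k)/k^2$.

\begin{table}[!ht]
\centering
\begin{tabular}{cccccc}
\hline
$\alpha_P'$ (GeV$^{-2}$)&$g$&$a$&$A$&$2(1-\kappa)$&$\nu$\\
\hline
0.50&0.08&0.41&0.060&0.66&0.26\\
0.25&0.16&0.49&0.134&0.66&0.19\\
\hline
\end{tabular}
\caption{Values of the closed formulas for $\Delta=0.08$, $\kappa=0.67$ and $\alpha'=1\;\mathrm{GeV}^{-2}$. The last two columns are the exponents of the mass spectrum before and after absorption (Section 5).}
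\label{tab}
\end{table}

The ratio $P_2/k^2$ decreases with $k$, because $|\kappa u+g|/|u+g|$, $|u+a|/|u+g|$ and $1/|u+1|$ all do. Since $\Phi\le1$ and $\int_0^\infty k\,dk/\sinh\pi k=1/4$, asymptotically $\sigma_{20}\le\pi BA$. For $B=9\;\mathrm{GeV}^{-2}$ this is $0.7$ mb and $1.5$ mb per proton for the two sets. It is of the same order as the TOTEM value $2.62\pm2.17$ mb for all diffraction below $3.4$ GeV \cite{TOTEM}. The comparison is only indicative, since we have not bounded the finite-energy corrections.

\section{Background above the resonance region}

The high levels form the continuum, so the background is already contained in \eqref{main}. Let $\mathcal T_k(K)=\Phi(k)\sum_{N>K}P_N(k)$. We show that for every $k>0$, as $K\to\infty$,
\begin{equation}\label{tail}
\mathcal T_k(K)=K^{-\nu+o(1)},\qquad
\nu=\begin{cases}2a-8g,&a\ge8g,\\[2pt] a^2/8g,&a\le8g.\end{cases}
\end{equation}
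The same law holds for the $t$-integrated quantity $\lim_{s\to\infty}\sigma_{SD}(N>K)/B$.

For a single exchange at small $t$, \eqref{born} gives the cumulative exponent $2(1-\kappa)=2a-2g$. Since $a>2g$, the exponent $\nu$ is always smaller. Absorption therefore hardens the spectrum and cannot be represented by a mass-independent survival factor. The change of formula at $a=8g$ is analogous to freezing in disordered systems \cite{DS}. For $a<8g$ the tail comes from rare configurations in which a short piece at the end of the string carries a large share of the opacity. Both sets in Table \ref{tab} lie in this regime.

In this section $p$ denotes the real number $\min(2,a/4g)$. Then $\nu=ap-2gp^2$, and the assumptions stated after \eqref{param} give
\begin{equation}\label{nup}
\nu/p=a-2gp\le\tfrac12-g .
\end{equation}
In particular $\nu<1$.

For $0<\tau<1$, let $\xi_n^\tau=e^{-n\tau}\xi_n+\sqrt{1-e^{-2n\tau}}\,\tilde\xi_n$, with $\tilde\xi$ an independent copy of $\xi$. Let $\M_\tau$ and $Z_\tau$ be built from $\xi^\tau$. By Mehler's formula,
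\begin{equation}\label{D}
\mathcal D_k(\tau)\equiv\tfrac12\E|Z^{ik}-Z_\tau^{ik}|^2=\Phi(k)\sum_N(1-e^{-N\tau})P_N(k).
\end{equation}
We first prove that $\mathcal D_k(\tau)=\tau^{\nu+o(1)}$.

\subsubsection*{\textit{Step 1: Moments at a single scale}}

Divide $(0,\pi/2]$ into the intervals $I_r=(r/2,r]$, with $r=2^{-j}\pi$ and $j\ge1$. The other half of the string is treated by reflection. The covariance between the two fields is
\[
C_\tau(z,z')=-\sum_\pm\ln|1-e^{-\tau+i(z\pm z')}| .
\]
On $I_r\times I_r$ we have $e^{2gC}\asymp(r|z-z'|)^{-2g}$. The identity $|1-e^{-\tau+iy}|^2=4e^{-\tau}(\sinh^2\frac\tau2+\sin^2\frac y2)$ gives
\[
|e^{2gC}-e^{2gC_\tau}|\lesssim e^{2gC}\big[\tau+\min(1,\tau^2/|z-z'|^2)\big].
\]
Integration with the weight $w(z)w(z')$ yields $\E\M(I_r)\asymp r^h$ and $\E\M(I_r)^2\asymp r^{2h-4g}$. For $r\ge\tau$ it also yields
\[
\E\big[(\M-\M_\tau)(I_r)\big]^2\lesssim r^{2h-4g}(\tau/r)^{1-2g}.
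\]
These estimates persist if both measures are multiplied by the same function of order one.

Let $G=\sum_n\sqrt{2/n}\,e^{-nr}\xi_n$. When $\M_\tau$ is also involved, with $r\ge\tau$, take instead the mean of this variable and its $\xi^\tau$ version, so that $G$ has the same covariance with both fields. In either case $\Var G$, and the covariance of $G$ with the field on $I_r$, equal $2\ln(1/r)+O(1)$.

Let $Q_y$ be the probability measure with density proportional to $e^{y\beta G}$, for $0<y\le2$. For $j=1,2$, the insertion of $e^{-j\beta G}$ under $Q_y$ is a Gaussian shift. It multiplies the $j$-th moments above by a factor $\asymp e^{-j^2g\Var G}\asymp r^{2gj^2}$. Thus
\begin{equation}\label{tilt}
\E_{Q_y}\big[e^{-\beta G}\M(I_r)\big]^j\asymp r^{ja},\qquad
\E_{Q_y}\big[e^{-\beta G}(\M-\M_\tau)(I_r)\big]^2\lesssim r^{2a}(\tau/r)^{1-2g}.
\end{equation}
For any random variable $U$, we have $\E|U|^y\asymp r^{-2gy^2}\,\E_{Q_y}|e^{-\beta G}U|^y$. Jensen's inequality then gives
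\begin{equation}\label{mom}
\E\M(I_r)^y\lesssim r^{ay-2gy^2},\qquad
\E|(\M-\M_\tau)(I_r)|^y\lesssim r^{ay-2gy^2}(\tau/r)^{y(1/2-g)}\quad(r\ge\tau).
\end{equation}

\subsubsection*{\textit{Step 2: Upper bound}}

Take $y=p$ in \eqref{mom}. By \eqref{nup}, each of the $O(\ln(1/\tau))$ intervals with $r\ge\tau$ has a $p$-th moment $O(\tau^\nu)$. The intervals with $r<\tau$ give a geometric series. Minkowski's inequality for $p\ge1$, or subadditivity for $p<1$, yields $\E|Z-Z_\tau|^p\le\tau^{\nu-o(1)}$.

If $\min(Z,Z_\tau)\ge\tau^\epsilon$, then
\[
(\ln Z-\ln Z_\tau)^2\le\ln^2(1+\tau^{-\epsilon}|Z-Z_\tau|)\lesssim\tau^{-\epsilon p}|Z-Z_\tau|^p .
\]
The opposite event has probability smaller than any power of $\tau$, because all negative moments of $Z$ are finite. Its contribution is negligible by the Cauchy--Schwarz inequality, since $\ln Z\in L^4$. Hence, uniformly in $k$,
\begin{equation}\label{upper}
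\mathcal D_k(\tau)\le\tfrac12k^2\,\E(\ln Z-\ln Z_\tau)^2\le k^2\tau^{\nu-o(1)}.
\end{equation}

\subsubsection*{\textit{Step 3: Lower bound}}

Let $e_n=\tau\sqrt{2n}\,e^{-n\tau}$. Since $\sum_ne_n^2/(1-e^{-2n\tau})\le\pi^2/12<1$, we can write $\xi_n^\tau=\eta e_n+\hat\xi_n$, where $\eta$ is standard normal and independent of $(\xi,\hat\xi)$. The variable $\eta$ enters the field as $\eta(\chi(z)-\tau)$, where
\[
\chi(z)=\frac{\tau\sinh\tau}{\cosh\tau-\cos z},\qquad0<\chi\le3,\qquad\chi\gtrsim1\ \text{ for }z\le\tau .
\]
With the other variables fixed, $\ln Z_\tau=\Lambda(\eta)-\beta\tau\eta$. Here $\Lambda'=\beta\int\chi\,d\M_\tau/Z_\tau$ lies in $(0,3\beta]$, and $|\Lambda''|\le3\beta\Lambda'$. So $\Lambda'(\eta)/\Lambda'(0)$ lies between $e^{-3\beta|\eta|}$ and $e^{3\beta|\eta|}$.

Compare two independent values of $\eta$ in an interval around zero which is so short that $k\Lambda$ varies by at most $\pi$ on it. This gives
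\[
\Var_\eta e^{ik\Lambda}\gtrsim\Lambda'(0)^2\gtrsim\E_\eta\Lambda'(\eta)^2,
\]
uniformly for $k$ in compact subsets of $(0,\infty)$. The term $\beta\tau\eta$ changes the standard deviation by at most $k\beta\tau$. Also $\mathcal D_k\ge\frac12\E\Var_\eta Z_\tau^{ik}$, because $Z$ does not depend on $\eta$. Choosing $r\in(\tau/2,\tau]$, and using that $\M_\tau$ has the law of $\M$, we find
\begin{equation}\label{low}
\mathcal D_k(\tau)+\tau^2\gtrsim\E\big[\M(I_r)/Z\big]^2 .
\end{equation}

We estimate the right side under $Q_p$, with $G$ built from $\xi$ alone. Consider three events.
\begin{enumerate}
\item $e^{-\beta G}\M(I_r)\gtrsim r^a$. Its probability is bounded below, by \eqref{tilt} and the Paley--Zygmund inequality.
\item $|G-p\beta\Var G|\le\epsilon\Var G$. Its probability tends to one, since $G$ has mean $p\beta\Var G$ under $Q_p$.
\item $Z\le r^{-\epsilon}$. Under $Q_p$ the measure $\M$ is multiplied by $e^{2gpC_r(0,z)}\lesssim\max(r,z)^{-a}$, because $4gp\le a$. For small $y$, \eqref{mom} and subadditivity give
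\[
\E_{Q_p}Z^y\lesssim\sum_{r'}\max(r,r')^{-ay}\,r'^{\,ay-2gy^2}\lesssim r^{-2gy^2}.
\]
Markov's inequality with $y<\epsilon/2g$ shows that the probability of this event tends to one.
\end{enumerate}
On the intersection of the three events, $\M(I_r)/Z\ge r^{a-4gp+O(\epsilon)}$. The density of the original measure with respect to $Q_p$ is there at least $r^{2gp^2+O(\epsilon)}$. The right side of \eqref{low} is therefore at least $r^{2gp^2+2a-8gp+O(\epsilon)}$. Finally,
\[
2gp^2+2a-8gp=\nu+(2-p)(a-4gp)=\nu .
\]
Since $\epsilon$ is arbitrary and $\nu<2$, we obtain $\mathcal D_k(\tau)\ge\tau^{\nu+o(1)}$.

\subsubsection*{\textit{Step 4: The mass spectrum}}

By \eqref{D} and \eqref{upper}, $\mathcal T_k(K)\le\mathcal D_k(1/K)/(1-e^{-1})\le K^{-\nu+o(1)}$. In the other direction,
\[
\mathcal D_k(\tau)\le\tau\sum_{j=0}^{K-1}\mathcal T_k(j)+\mathcal T_k(K)\le\tau K^{1-\nu+o(1)}+\mathcal T_k(K).
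\]
Take $\tau=K^{-1-\delta}$ with $\delta>0$. The left side is $K^{-\nu-\nu\delta+o(1)}$, while the first term on the right is $K^{-\nu-\delta+o(1)}$. The latter is negligible because $\nu<1$. Letting $\delta\to0$ proves \eqref{tail}.

For the $t$-integrated statement, integrate with the weight $\Phi/(k\sinh\pi k)$. The factor $k^2$ in \eqref{upper} makes the upper bound integrable, and the lower bound is uniform on $1\le k\le2$.

\section{Summary}

The high-energy limit of the cross-section $d^2\sigma/dt\,dM_X^2$ has been obtained for a dual model with infinitely many resonances, summed to all orders in Pomeron exchange. The fitted normalization, form factor and constant background of the single-exchange model are replaced by the functions $\Phi$ and $P_N$, which depend only on Regge intercepts and slopes. Every level strength follows from the recursion \eqref{loop}, and the N(1680) level is given explicitly by \eqref{P2} and \eqref{forward}. The cumulative mass spectrum falls with the exponent \eqref{tail}, which is $0.19$--$0.26$ for the parameters considered, against $0.66$ for a single exchange.

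These statements are proved for the model \eqref{Omega}, with $s\to\infty$ taken before $M_X\to\infty$. The model has narrow resonances and a purely absorptive eikonal, and it contains no triple-Pomeron vertex. Its states are labelled by light-cone level and helicity, and we have not separated them by total spin. Finite widths and finite-energy corrections are needed before a fit to LHC data can be attempted.

\end{document}
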